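\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\proof{\noindent Proof.\hspace{4pt}}
\def\endofproof{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\End{\mathrm{End}}
\def\Ad{\mathrm{Ad}\,}
\def\id{\mathrm{id}}
\def\supp{\mathrm{supp}\,}

\begin{document}

\title{Exact lattice FQFT from AQFT in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schreiber showed that an extended functorial quantum field theory on two-dimensional Minkowski space yields a local net, and asked whether one can go back. We prove a converse in every dimension, at any prescribed finite resolution.

Consider a bosonic locally covariant quantum field theory. We show that its net is a tensor factor of a lattice of type I factors, with arbitrarily small loss of localization, if and only if it has the split property and satisfies Haag duality for thickened spheres. For these theories this proves the invertibility conjecture of Jones, Sopenko and Thorngren and identifies the hypotheses it needs. The dynamics becomes exactly that of a lattice functor generated by a single unitary gate, under which the complementary factor does not evolve. That factor can be removed if and only if the theory admits a boundary. This is the case for any such theory tensored with its mirror image, for the massive scalar field in every dimension, and for $\phi^4_2$.
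\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system on a lattice has a Hilbert space at each site, and a circuit says how these spaces evolve. A relativistic field theory appears to offer nothing of the kind. Its local algebras are of type III, so that no region has a space of states of its own. Lattice models are therefore usually regarded as approximations. We show that, for a class of theories which we characterize, no approximation is needed. One has to allow infinite-dimensional sites, and to blur localization by an amount which can be made as small as desired.

\paragraph{AQFT: locally covariant nets.}
We use the Haag--Kastler axioms in the form of Brunetti, Fredenhagen and Verch \cite{BFV}, in which one theory is defined on all globally hyperbolic spacetimes. Two conditions on its Minkowski net will matter.
\begin{enumerate}
\item ({\bf split property}) There is a type I factor between the algebras of two properly nested regions. This follows from reasonable thermodynamic behaviour \cite{BW}.
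\item ({\bf completeness}) An observable which commutes with everything outside a region belongs to that region, even if the region has nontrivial topology. Failures of this form of Haag duality signal superselection sectors and generalized symmetries \cite{KLM,CHMP}.
\end{enumerate}

\paragraph{FQFT: Hilbert spaces and gates.}
An extended functorial theory assigns state spaces to pieces of space and propagators to pieces of spacetime. Schreiber \cite{Sch} obtained a local net from such data in two dimensions by forming endomorphism algebras. His most concrete examples are lattice functors, with a vector space on each edge and a gate on each square \cite[\S 7.4]{Sch}. He outlined the higher-dimensional case and left the converse open \cite[\S\S 8.2--8.3]{Sch}.

\paragraph{What is known about the converse.}
Bunk, MacManus and Schenkel \cite{BMS} prove an equivalence between AQFTs and Lorentzian FQFTs with values in \emph{algebras}. It does not produce state spaces, and they give reasons to expect state spaces to be hard to come by. Bartels, Douglas and Henriques \cite{BDH} show that conformal nets of finite index are dualizable, which gives topological functors.

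The closest work is that of Jones, Sopenko and Thorngren \cite{JST}. They call a net \emph{invertible} if it is a tensor factor of a lattice of type I factors, up to bounded loss of localization. They prove that non-chiral free fermions and rational diagonal conformal theories in $1+1$ dimensions are such lattices, and that holomorphic conformal nets are invertible. Shao and Sopenko \cite{SS} give explicit lattice models for fermions in $1+1$ dimensions. In the introduction of \cite{JST} it is conjectured that the net of any ``genuine'' relativistic theory, in any dimension, is invertible, and that it is itself a lattice exactly when its gravitational anomaly vanishes.

\paragraph{The relation.}
We prove the following for bosonic locally covariant theories in any spacetime dimension $d=n+1\geq 2$. No free fields, conformal symmetry or mass gap are assumed.
\begin{itemize}
\item The Minkowski net is invertible at every scale if and only if it is split and complete. It suffices to check duality for $n$ topological types of region, the thickened spheres $S^{k-1}\times D^{n-k+1}$ (theorem \ref{main}).
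\item In that case the theory, together with a decoupled factor which does not evolve, is the endomorphism net of a lattice FQFT generated by one unitary
$$R:V_0\otimes\dots\otimes V_n\to V_0\otimes\dots\otimes V_n .$$
This holds exactly, for arbitrarily fine lattices (theorem \ref{fqft}).
\item The extra factor can be dropped if and only if the theory admits a boundary. The product of a theory with its mirror image always does (theorem \ref{boundary}).
\end{itemize}
The first statement is the invertibility conjecture for these theories, with ``genuine'' replaced by a necessary and sufficient condition. The third is the other half of the conjecture if, as in \cite{HOW}, one understands the gravitational anomaly as the obstruction to a boundary.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c}
{\bf property of the AQFT} & {\bf what it gives on the way to the FQFT}\\ \hline
split property & local Hilbert spaces\\
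covariance on flat manifolds & a gate which undoes a crossing of two regions\\
completeness & control of where that gate leaves the observables\\
covariance under changes of metric & a circuit for the time evolution\\
existence of a boundary & removal of the extra factor
\end{tabular}
\end{center}
\caption{The role of each hypothesis.}
\end{table}

The new ingredient is the gate of lemma \ref{gate}. Several other ideas are borrowed. The use of flips of type I factors goes back to \cite{DL}, and the local implementation of automorphisms to \cite{BDL}. Immersed manifolds were brought to lattice systems by Hastings \cite{Has}, following Kirby. Proposition \ref{complement} is an analogue of a criterion of Haah \cite{Haah}. Swindles like that of section \ref{secbdy} are standard in the theory of cellular automata; see \cite{FHH,Haah,JST} for that theory. Having one condition for each sphere parallels the invertibility criterion for $E_n$-algebras conjectured in \cite{BJSS}.

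\paragraph{Plan.}
Section \ref{warm} explains the idea in low dimensions. Sections \ref{nets} and \ref{lattice} contain the definitions. The main construction is in section \ref{secmain}, the dynamics is treated in section \ref{secdyn}, and boundaries in section \ref{secbdy}. Examples and remaining questions follow. The appendix recalls the deformations of spacetime that we use.

\paragraph{Conventions.}
Hilbert spaces and preduals are separable, subalgebras are unital, $\End(K)$ denotes the bounded operators on $K$, and $\otimes$ is the von Neumann tensor product. On $\R^n$ we use the maximum norm, and $U^r$ is the open $r$-neighbourhood of $U$. A \emph{box} is a product of bounded open intervals. We write $U\Subset V$ if $\overline U$ is a compact subset of $V$. Three standard facts are used repeatedly.
\begin{itemize}
\item[(F1)] Any two faithful normal representations of a von Neumann algebra become unitarily equivalent after tensoring with $\ell^2$.
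\item[(F2)] If $F\subset M$ is a type I factor with matrix units $e_{ij}$, multiplication is an isomorphism $F\otimes(F'\cap M)\to M$. For $x\in M$ we have $x=\sum e_{ij}x_{ij}$, with \emph{coefficients} $x_{ij}=\sum_l e_{li}xe_{jl}\in F'\cap M$.
\item[(F3)] An element of $M\otimes\End(K)$ lies in $M_0\otimes \End(K)$ if and only if its matrix entries lie in $M_0$.
\end{itemize}

\section{The situation in one and two dimensions}\label{warm}

In quantum mechanics one returns from the Heisenberg picture to the Schr\"odinger picture in two steps. The algebra of observables is a type I factor, hence of the form $\End(K)$. Its automorphisms are inner, hence given by unitary propagators. Sections \ref{secmain} and \ref{secdyn} are local versions of these two steps.

Here is the first step, informally, for a net $A$ on the spatial line. In each interval $[m,m+1]$ choose a type I factor between the algebras of two slightly shorter intervals. Adjoin an auxiliary copy of this factor and exchange the two. The image of $A$ now commutes with the algebra of the middle of each interval. By duality for pairs of intervals, it lies in the auxiliary factors and the algebras of small neighbourhoods of the integers. A second layer of exchanges moves the latter into auxiliary factors as well. So $A$ has been embedded in a lattice.

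In more dimensions these two layers deal with the cells of top dimension and with the vertices, but not with the cells in between. In the plane, the first layer leaves the image of $A$ on a grid of strips, and the strips have to be cut. Exchanging a type I factor will not do this, because it leaves a trace along the whole boundary of the box in which it takes place. We need a local gate after which a strip commutes with a second strip that crosses it. There is a flat manifold on which one of the strips passes over the other, and local covariance allows us to evaluate the theory there.

\section{Nets and locally covariant theories}\label{nets}

\begin{definition}
A {\bf net} on $\R^n$ is a $*$-algebra $N$ which is the union of von Neumann algebras $N(U)$, for $U$ bounded and open. We require that $N(\emptyset)=\C$, that $N(U)$ be a von Neumann subalgebra of $N(V)$ for $U\subset V$, and that the algebras of disjoint sets commute. It is {\bf additive} if $N(\bigcup_i U_i)=\bigvee_i N(U_i)$.

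A homomorphism $N\to N_1$ has {\bf spread} $r$ if it maps each $N(U)$ normally into $N_1(U^r)$. For an isomorphism we require this of the inverse too. We write $N\cong N_1$ if there is an isomorphism of finite spread.
\end{definition}

For unbounded open $X$, let $N(X)$ be the union of the $N(U)$ with $U\subset X$. Tensor products are formed region by region. Spatial translations, where they act, are written $\sigma_v$.

\begin{definition}
A {\bf lattice net} is given by a locally finite family of points $y$, its sites, and nonzero Hilbert spaces $K_y$, with $L(U)=\End(\bigotimes_{y\in U}K_y)$. A net $N$ is {\bf invertible} if $N\otimes B\cong L$ for some net $B$ and some lattice net $L$.
\end{definition}

This is the notion of \cite{JST}, written over $\R^n$ instead of $\Z^n$.

\begin{definition}
A net $N$ is {\bf split} if for all boxes $Q\Subset Q'$ there is a type I factor $F$ with $N(Q)\subset F\subset N(Q')$. It satisfies {\bf duality} for a compact set $C$ if every element of $N$ which commutes with $N(\R^n\setminus C)$ lies in $N(W)$, for every open $W\supset C$.

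A {\bf frame} is, up to a permutation of coordinates, a set
$$(\overline P\setminus P_0)\times\overline Q\subset\R^k\times\R^{n-k},\qquad 1\leq k\leq n,$$
with boxes $P_0\Subset P$ and $Q$. The net is {\bf complete} if it satisfies duality for all frames.
\end{definition}

For $n=3$ the frames are pairs of boxes, solid tori and spherical shells. Our form of duality refers to no representation. It follows from Haag duality for the same region in the vacuum representation.

\paragraph{Local covariance.}
A \emph{spacetime} is a connected, oriented, time-oriented, globally hyperbolic manifold of dimension $n+1$. An \emph{embedding} is an isometric open embedding which preserves both orientations and has causally convex image.

\begin{definition}
A {\bf locally covariant theory} $\cA$ assigns to each spacetime $M$ a $*$-algebra $\cA(M)$, the union of an isotonous family of von Neumann algebras $\cA_M(O)$ for open $O\Subset M$, with $\cA_M(\emptyset)=\C$. To embeddings $\psi:M\to M'$ it assigns, functorially, homomorphisms $\psi_*$ which map $\cA_M(O)$ isomorphically onto $\cA_{M'}(\psi O)$. We require:
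\begin{enumerate}
\item the algebras of causally disjoint regions commute;
\item $\cA_M(\bigcup_i O_i)=\bigvee_i\cA_M(O_i)$;
\item $\cA_M(O)=\cA_M(O')$ if $O'$ is causally convex and $O\subset O'$ contains a smooth spacelike Cauchy surface of $O'$ (time slice axiom);
\item the algebras of nonempty regions of Minkowski space are properly infinite.
\end{enumerate}
\end{definition}

This is the von Neumann form of the axioms of \cite{BFV}. It arises by completing the local algebras in a locally quasi-equivalent class of states. We do not need a vacuum or a spectrum condition.

\paragraph{Nets on Cauchy surfaces.}
Let $\Sigma$ be a connected, oriented, non-compact Riemannian $n$-manifold, not necessarily complete. For open $U\subset\Sigma$ let $M(U)$ be the domain of dependence of $\{0\}\times U$ in the Lorentzian product $\R\times\Sigma$. Then $M(\Sigma)$ is a spacetime, and $M(U)\Subset M(\Sigma)$ if $U\Subset\Sigma$. Put
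$$A_\Sigma(U)=\cA_{M(\Sigma)}(M(U)).$$
These algebras commute for disjoint sets, and they are additive by axioms 2 and 3. An oriented isometric open embedding $\Sigma\to\Sigma'$ identifies $A_\Sigma(U)$ with $A_{\Sigma'}(U)$, functorially.

\emph{From now on $\cA$ is a locally covariant theory and $A=A_{\R^n}$.} Thus $A$ is an additive net, whose underlying algebra is that of all of Minkowski space. It carries spatial translations $\sigma_v$, and time translations $\alpha_t$ of spread $|t|$.

\section{Extended FQFT on the lattice}\label{lattice}

Let $d=n+1$ and let $e_0,\dots,e_n$ be the basis of $\Z^d$. We label the unit cube $z+[0,1]^d$ by $z\in\Z^d$, and call $\sum_j z_j$ its \emph{level}. The common facet of $z$ and $z+e_j$ is a \emph{future} facet of $z$ and a \emph{past} facet of $z+e_j$.

\begin{definition}
A {\bf lattice FQFT} $Z$ assigns a Hilbert space $Z(f)$ to each facet $f$, and to each cube $z$ a unitary
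$$Z(z):\bigotimes_{f\ \mathrm{past}}Z(f)\to\bigotimes_{f\ \mathrm{future}}Z(f).$$
It is {\bf homogeneous} if it is invariant under $\Z^d$. It is then given by spaces $V_0,\dots,V_n$ and a single unitary $R$ on their tensor product.
\end{definition}

Composition of gates assigns a propagator to every box of cubes, compatibly with gluing in all $d$ directions. For $d=2$ this is a 2-functor $P_2(\Z^2)\to\mathbf{B}\mathrm{Hilb}$ as in \cite[\S 7.4]{Sch}, with infinite-dimensional spaces allowed.

\paragraph{The endomorphism net.}
Take a set of cubes which is closed under all $z\mapsto z-e_j$, contains all cubes of sufficiently low level, and contains none of sufficiently high level. The facets which separate it from its complement form a \emph{staircase}. To a staircase we attach the algebra of operators acting on finitely many of its facets. Conjugation with the gates between two staircases identifies their algebras, consistently. Call the resulting algebra $A_Z$. For each box of cubes it contains the endomorphisms of the Hilbert space of the past boundary. For $d=2$ these subalgebras form Schreiber's net. If $Z$ is homogeneous, then $\Z^d$ acts on $A_Z$ by shifting facets.

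Given a \emph{mesh} $\ell,\tau>0$, we place $\Z^d$ in Minkowski space by
$$t(z)=\frac{\tau}{d}\sum_j z_j,\qquad x(z)=\ell\,(z_1-z_0,\dots,z_n-z_0).$$
We regard $A_Z$ as a lattice net on $\R^n$ by using the staircase just below level $0$, and putting the past facets of a cube $z$ of level $0$ at $x(z)$.

\section{The main point: local Hilbert spaces from AQFT}\label{secmain}

We first construct the overpass, then turn it into a local gate, and then apply one such gate for each cell of a cubical lattice.

\begin{lemma}\label{overpass}
Let $n\geq2$, let $G$ be a box and $E=\R^n\setminus\overline G$. Let $X_1,X_2$ be disjoint open sets which both meet $\partial G$, and put $\Sigma_i=\R^n\setminus(\partial G\setminus X_i)$. For open $U_i\Subset\Sigma_i$ there are faithful normal representations $\pi_i$ of $A(U_i)$, $i=1,2$, on one Hilbert space, such that
\begin{enumerate}
\item $\pi_1=\pi_2$ on $A(S)$ whenever $S\subset U_1\cap U_2$ and $S\Subset E$;
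\item $\pi_1(A(V_1))$ commutes with $\pi_2(A(V_2))$ whenever $V_i\subset U_i$ and $V_1\cap V_2\cap E=\emptyset$.
\end{enumerate}
\end{lemma}

\proof
Glue $\Sigma_1$ and $\Sigma_2$ along $E$. The result $\Sigma$ consists of $E$ and two copies of $G$, which are entered through the windows $X_1\cap\partial G$ and $X_2\cap\partial G$. It is Hausdorff, because $E$ is closed in $\Sigma_1\cap\Sigma_2=E\cup G$. The manifolds $E,\Sigma_1,\Sigma_2,\Sigma$ are flat, oriented and connected. Represent $A_\Sigma(U_1\cup U_2)$ faithfully and normally, and define $\pi_i$ through the identifications
$$A(U_i)\simeq A_{\Sigma_i}(U_i)\simeq A_\Sigma(U_i).$$
On $A(S)$ both factor through $A_E(S)$, which gives the first claim. In the second claim the images of $V_1$ and $V_2$ in $\Sigma$ are disjoint.
\endofproof

Write points of $\R^n$ as $(x,y)\in\R^k\times\R^{n-k}$, where $0\leq k\leq n$. For $p>\delta>0$ put
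\begin{gather*}
Q_j=\{|x|<p+j\delta,\ |y|<(1+j)\delta\},\qquad X=\{|y|<\delta\},\\
W=\{p-\delta<|x|<p+7\delta,\ |y|<4\delta\}.
\end{gather*}
So $X$ is a thickened $k$-plane, and $W$ is a thickened $(k-1)$-sphere in it. For $k=0$ the set $W$ is empty. The next lemma cuts a hole in $X$.

\begin{lemma}\label{gate}
If $A$ is split and complete, there are a Hilbert space $K$ and a unitary $u\in A(Q_5)\otimes\End(K)$ such that
$$u\,(A(X\cap Q_6)\otimes1)\,u^*\subset A(W)\otimes\End(K).$$
\end{lemma}

\proof
Suppose first that $k=0$, so that $X=Q_0$. Choose a type I factor $F\simeq\End(K)$ between $A(Q_0)$ and $A(Q_1)$. The flip $u\in F\otimes\End(K)$ does what is required.

Now let $k\geq1$ and put $Y=\{|x|<p\}\cup\{|y|>3\delta\}$, so that $X\cap Y=Q_0$. It suffices to find a unitary $u\in A(Q_5)\otimes\End(K)$ such that
\begin{equation}\label{uncross}
u\,(A(X\cap Q_6)\otimes1)\,u^*\quad\mbox{commutes with}\quad A(Y\cap Q_6)\otimes1 .
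\end{equation}
Indeed, the algebra on the left also commutes with $A(Y\setminus\overline{Q_5})$ and with $A(\R^n\setminus\overline{Q_6})$, since these commute with $u$ and with $A(X\cap Q_6)$. The three open sets together make up the complement of the frame
$$\{p\leq|x|\leq p+6\delta,\ |y|\leq3\delta\}\subset W .$$
The lemma then follows from additivity, duality for this frame, and (F3).

For $k=n$ we have $Y=Q_0$. The same flip as before satisfies (\ref{uncross}), because $u^*(A(Q_0)\otimes1)u\subset1\otimes\End(K)$.

For $0<k<n$ apply lemma \ref{overpass} with $G=Q_3$, $X_1=\{|y|<2\delta\}$, $X_2=\{|y|>2\delta\}$ and
$$S=Q_8\setminus\overline{Q_4},\qquad U_1=S\cup(X\cap Q_6),\qquad U_2=S\cup(Y\cap Q_6).$$
Here $U_i\Subset\Sigma_i$, because $\overline X\cap\partial G\subset X_1$ and $\overline Y\cap\partial G\subset X_2$. Represent $A(Q_8)$ faithfully and normally on a Hilbert space $H$. By (F1) there are unitaries $w_i$, defined on $H\otimes\ell^2$, with $w_i(a\otimes1)w_i^*=\pi_i(a)\otimes1$ for $a\in A(U_i)$. The unitary $u=w_2^*w_1$ on $H\otimes\ell^2$ commutes with $A(S)$ and satisfies (\ref{uncross}).

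It remains to localize $u$. Choose a type I factor with $A(Q_6)\subset F\subset A(Q_7)$. Write $H=H_1\otimes H_2$ with $F=\End(H_1)$, and put $K=H_2\otimes\ell^2$. Then $u$ is an element of $F\otimes\End(K)$. We now regard this as a subalgebra of $A(Q_7)\otimes\End(K)$, with $K$ an auxiliary space. Relation (\ref{uncross}) persists, since it involves only $u$ and elements of $F$. By duality for the frame $\overline{Q_7}\setminus Q_5$,
$$F\cap A(Q_5)'\subset A(S).$$
So the matrix entries of $u$ commute with $F\cap A(Q_5)'$. By the bicommutant theorem in $F=\End(H_1)$, they lie in $A(Q_5)$.
\endofproof

\begin{proposition}\label{embed}
If $A$ is split and complete, there are a $\Z^n$-periodic lattice net $L$ and a $\Z^n$-equivariant injective homomorphism $\iota:A\to L$ of spread $n+1$.
\end{proposition}

\proof
For $\xi\in\R^n$ let $d_j(\xi)$ be the distance from $\xi_j$ to $\Z$. Put $\delta_k=17^{-k}/40$, and let
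$$T_k=\{\xi:\ d_j(\xi)<\delta_k\mbox{ for at least $n-k$ indices }j\}.$$
This is an open neighbourhood of the $k$-skeleton of the cubical lattice. We have $T_n=\R^n$ and $T_{-1}=\emptyset$.

Consider a $k$-cell with centre $c$. Take $c$ as origin, let $x$ be the coordinates along the cell and $y$ the others, and set $\delta=\delta_k$ and $p=\frac12-16\delta$. Lemma \ref{gate} gives sets $Q_j(c)$, $X(c)$, $W(c)$, a space $K_c$ and a gate $u_c$. We choose these $\Z^n$-periodically. On $Q_7(c)$ we have $d_j>9\delta$ in the directions of the cell and $d_j<8\delta$ in the others. Hence the boxes $Q_7(c)$ of distinct $k$-cells are disjoint. Moreover
\begin{equation}\label{skeleta}
T_k\cap Q_6(c)=X(c)\cap Q_6(c),\qquad W(c)\subset T_{k-1},\qquad T_k\setminus\bigcup_cQ_0(c)\subset T_{k-1}.
\end{equation}
The first relation follows from the bound $d_j>9\delta$. For the second, a point of $W(c)$ has $d_j<17\delta=\delta_{k-1}$ in all $y$-directions and in at least one $x$-direction. For the third, a point of $T_k\setminus T_{k-1}$ has $d_j<\delta$ in $n-k$ directions and $d_j\geq17\delta$ in the others, so it lies in some $Q_0(c)$.

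Let $L$ have the space $K_c$ at the centre $c$ of each cell, of any dimension. Let $L_{>k}$ be the part which belongs to cells of dimension greater than $k$. The product $\theta_k=\prod_c\Ad u_c$ over all $k$-cells is an automorphism of $A\otimes L$ of spread $1$. We claim that
$$\theta_k\big(A(T_k)\otimes L_{>k}\big)\subset A(T_{k-1})\otimes L_{>k-1}.$$
Certainly $\theta_k$ fixes $L_{>k}$. For bounded open $U\subset T_k$, the algebra $A(U)$ is generated by $A(U\setminus\bigcup_c\overline{Q_5(c)})$ and the algebras $A(U\cap Q_6(c))$. The first of these is fixed by $\theta_k$ and lies in $A(T_{k-1})$. The others are mapped into $A(W(c))\otimes\End(K_c)$. The claim follows from (\ref{skeleta}) and normality.

Hence $\theta_0\theta_1\cdots\theta_n$ maps $A\otimes1$ into $1\otimes L$. This map is $\iota$.
\endofproof

\begin{proposition}\label{complement}
In this situation let $B(U)=L(U)\cap\iota(A)'$. Then $\mu(a\otimes b)=\iota(a)b$ defines a $\Z^n$-equivariant isomorphism $A\otimes B\to L$ of spread $2n+4$.
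\end{proposition}

\proof
Each $A(U)$ lies in a type I factor. So by (F2) the map $\mu$ is well defined, injective and locally normal. It has spread $r=n+1$.

For the inverse, fix a site $c$ and $x\in\End(K_c)$, and write $P_s=\{c\}^s$. Then $x$ commutes with $\iota(A(\R^n\setminus\overline{P_r}))$. Choose a type I factor with $A(P_{r+1})\subset F\subset A(P_{r+2})$. For $s>r+2$, duality for the frame $\overline{P_s}\setminus P_{r+1}$ gives
$$F'\cap A(P_s)\subset A(\R^n\setminus\overline{P_r}).$$
The coefficients of $x$ with respect to $\iota(F)$ therefore commute with $\iota(F'\cap A(P_s))$, as well as with $\iota(F)$. So they commute with $\iota(A(P_s))$ for all $s$. They also lie in $L(P_{2r+2})$. Thus $x\in\mu\big((A\otimes B)(P_{2r+2})\big)$. Since $L(U)$ is generated by its sites, $\mu$ is onto and $\mu^{-1}$ has spread $2r+2$.
\endofproof

\begin{theorem}\label{main}
For a locally covariant theory the following are equivalent.
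\begin{enumerate}
\item[(a)] $A$ is split and complete.
\item[(b)] For every $a>0$ there are an $a\Z^n$-covariant net $B$, an $a\Z^n$-periodic lattice net $L$, and an equivariant isomorphism $A\otimes B\to L$ of spread $(2n+4)a$.
\item[(c)] For every $\epsilon>0$ there are a net $B$ and an isomorphism of spread $\epsilon$ from $A\otimes B$ to a lattice net.
\item[(d)] $A$ satisfies duality for every compact set, and for all bounded open $U\Subset V$ there is a type I factor between $A(U)$ and $A(V)$.
\end{enumerate}
\end{theorem}

\proof
The two propositions, with $a$ as the unit of length, show that (a) implies (b). Clearly (b) implies (c), and (d) implies (a). So assume (c), and let $\mu:A\otimes B\to L$ have spread $\epsilon$.

Let $x\in A$ commute with $A(\R^n\setminus C)$. Then $\mu(x\otimes1)$ commutes with every site at distance more than $\epsilon$ from $C$. So it lies in $L(C^{2\epsilon})$, and $x\in A(C^{3\epsilon})$. As $\epsilon$ is arbitrary, this is duality for $C$.

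Given $\emptyset\neq U\Subset V$, take $\epsilon$ with $U^{3\epsilon}\subset V$. Represent $M=A(U^{2\epsilon})$ faithfully and normally on $H$. The type I factor $\mu^{-1}(L(U^\epsilon))\subset M\otimes B(U^{2\epsilon})$ contains $A(U)\otimes1$ and commutes with $M'\otimes1$. So multiplication is a faithful normal representation of $A(U)\otimes M'$ on $H$. Compare it, by (F1), with the product representation on $H\otimes H$. This gives a type I factor on $H\otimes\ell^2$ which contains $A(U)\otimes1$ and commutes with $M'\otimes1$, and hence lies in $M\otimes\End(\ell^2)$. Finally, $A(V\setminus\overline{U^{2\epsilon}})$ is properly infinite and so contains a copy of $\End(\ell^2)$. Therefore $M\otimes\End(\ell^2)$ embeds in $A(V)$, by a map which is the identity on $M$.
\endofproof

\paragraph{Remark.}
Duality for $C=\emptyset$ says that $A$ has trivial centre. Also, apart from periodicity, the two propositions use covariance only through lemma \ref{overpass}. So every additive, split and complete net which satisfies the conclusion of that lemma is invertible. For $n=1$ the lemma is not needed at all.

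\section{Dynamics and equivariance}\label{secdyn}

We now write the time evolution as a circuit. The idea is to let time advance in one family of disjoint regions after another. Each of these steps is a layer of gates, by the following lemma.

\begin{lemma}\label{inner}
Let $A$ be split and complete. Let $C_v$ be a locally finite family of compact sets such that the sets $C_v^{6r}$ are pairwise disjoint. An automorphism $\rho$ of spread $r$ which is the identity on $A(\R^n\setminus\bigcup_vC_v)$ has the form $\prod_v\Ad u_v$, with unitaries $u_v\in A(C_v^{3r})$.
\end{lemma}

\proof
We use theorem \ref{main}(d). Fix $C=C_v$. Choose a type I factor with $A(C^{2r})\subset F\subset A(C^{3r})$, and put $F^c=F'\cap A(C^{5r})$. By duality $F^c\subset A(C^{6r}\setminus C)$, so $\rho$ fixes $F^c$ pointwise.

For $f\in F$, the element $\rho^{\pm1}(f)\in A(C^{4r})$ therefore commutes with $F^c$. Its coefficients with respect to $F$ lie in $A(C^{4r})$ and commute with $F\vee F^c=A(C^{5r})$. By additivity they are central in $A$, hence scalars. So $\rho(F)=F$. It follows that $\rho=\Ad u_v$ on $A(C^{5r})$, for some unitary $u_v\in F$.

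Thus $\rho$ and $\prod_v\Ad u_v$ agree on each $A(C_v^{5r})$. Both are the identity on $A(\R^n\setminus\bigcup_v\overline{C_v^{3r}})$. By additivity they are equal.
\endofproof

\begin{theorem}\label{fqft}
Let $A$ be split and complete, and let $\epsilon>0$. There are a homogeneous lattice FQFT $Z$ of mesh $\ell,\tau\leq\epsilon$, an $\ell\Z^n$-covariant net $B$, and an isomorphism
$$A\otimes B\to A_Z$$
of spread $\epsilon$, under which the shift by any $z\in\Z^d$ corresponds to $\alpha_{t(z)}\sigma_{x(z)}\otimes\sigma_{x(z)}$.
\end{theorem}

\proof
The proof has four steps.

\emph{1. Wires.} Triangulate $\R^n$ by the simplices with vertices
$$v,\quad v+\ell e_{\pi(1)},\quad v+\ell e_{\pi(1)}+\ell e_{\pi(2)},\quad\dots,\quad v+\ell(1,\dots,1),$$
where $v\in\ell\Z^n$ and $\pi$ is a permutation. Give the vertex $v$ the colour $\sum_jv_j/\ell$ modulo $d$. Each simplex has one vertex of each colour, so open stars of the same colour are disjoint. Let $\Gamma\subset\ell\Z^n$ be the subgroup of colour $0$.

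The colour of $x(z)$ is the level of $z$ modulo $d$. The cubes $z$ for which $x(z)$ is a vertex of a given simplex form a chain with one cube on each level, in which consecutive cubes share a facet. Call it the \emph{wire} of the simplex. A wire crosses each staircase exactly once.

\emph{2. Gates.} Choose a smooth function $\chi\geq0$, compactly supported in the open star of $0$, whose translates $\chi_v$, $v\in\ell\Z^n$, sum to $1$. We choose it for $\ell=1$ and rescale. Then there is $\kappa\in(0,1)$, independent of $\ell$, such that $(\supp\chi_v)^{\kappa\ell}$ lies in the open star of $v$. Put $\tau=\kappa\ell/200$, and let $\chi^{(i)}$ be the sum of the $\chi_v$ of colour $i$.

Take a smooth function $q$ supported in $(\tau/3,2\tau/3)$, with $0\leq q\leq4$ and $\int q=\tau$. For $0\leq i\leq d$ let $\gamma_i$ be the automorphism of lemma \ref{deform} for $T=\tau$, $\varphi=\id$ and the metric
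$$-\Big(1+q(t)\sum_{j<i}\chi^{(j)}(x)\Big)^2dt^2+dx^2 .$$
We may take $c=6$ in that lemma. So the automorphisms $\beta_i=\alpha_{-\tau}\gamma_i$ have the following properties:
\begin{equation}\label{betas}
\begin{array}{l}
\beta_0=\id,\quad\beta_d=\alpha_\tau,\quad\mbox{each $\beta_i$ commutes with $\Gamma$ and has spread $10\tau$},\\[2pt]
\beta_i=\beta_{i+1}\mbox{ on $A(U)$ whenever }U^{12\tau}\cap\supp\chi^{(i)}=\emptyset .
\end{array}
\end{equation}
Apply lemma \ref{inner} to $\rho_i=\beta_i^{-1}\beta_{i+1}$, with $r=20\tau$ and with $C_v$ the closure of $(\supp\chi_v)^{12\tau}$, for $v$ of colour $i$. We obtain
$$\alpha_\tau=\rho_0\rho_1\cdots\rho_n,\qquad\rho_i=\prod_{v\ \mathrm{of\ colour}\ i}\Ad u_v,\qquad u_v\in A\big((\supp\chi_v)^{72\tau}\big).$$
Since $\rho_i$ commutes with $\Gamma$, we can take the $u_v$ of one colour to be translates of each other.

\emph{3. The functor.} Apply theorem \ref{main}(b) with $a=\ell/m$, for a large integer $m$. This gives an $\ell\Z^n$-equivariant isomorphism $\mu:A\otimes B\to L$ of spread at most $\tau$. Assign each site of $L$, periodically, to a closed simplex which contains it. Let $K_s$ be the tensor product of the sites assigned to the simplex $s$. The unitary $\mu(u_v\otimes1)$ acts on sites in the open star of $v$, and hence on $\bigotimes_{s\ni v}K_s$. Define
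$$Z'(f)=\bigotimes_{s:\ \mathrm{the\ wire\ of}\ s\ \mathrm{crosses}\ f}K_s,\qquad Z'(z)=\mu(u_{x(z)}\otimes1)^* .$$
Each wire through $z$ enters by one past facet and leaves by one future facet. So both the source and the target of $Z'(z)$ are $\bigotimes_{s\ni x(z)}K_s$, and $Z'$ is a lattice FQFT. The staircase below level $0$ identifies $A_{Z'}$ with $L$, moving each site by at most $\ell$.

The functor $Z'$ is invariant under all shifts whose level is divisible by $d$. A shift $z$ of level $0$ acts as $\sigma_{x(z)}$. The shift by $(1,\dots,1)$ moves an operator to the staircase below level $d$. Transporting it back through the layers $n,\dots,0$ applies $\rho_0\cdots\rho_n\otimes\id=\alpha_\tau\otimes\id$. These shifts generate the invariance group, so all of its elements act as claimed.

\emph{4. One gate.} Group the cubes into blocks $dz+\{0,\dots,d-1\}^d$, and compose the gates within each block. As $Z'$ is invariant under $d\Z^d$, this gives a homogeneous lattice FQFT $Z$, of mesh $d\ell,d\tau$. Its staircase below level $0$ is a staircase of $Z'$ within $d^2$ levels of the old one. So $A_Z$ is identified with $A_{Z'}$, equivariantly, with spread at most a constant times $\ell$. The constant depends only on $n$. Now take $\ell$ small.
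\endofproof

\paragraph{Remark.}
No limit is taken, and there is no Trotter error. The isomorphism is equivariant under a lattice of spacetime translations of full rank, so it respects localization at all times, not only at time zero. Every state and every symmetry of $A$, Lorentz boosts included, is carried over to the factor $A\otimes1$ of $A_Z$.

\section{Boundaries}\label{secbdy}

It remains to decide when the factor $B$ is needed.

\begin{definition}
A {\bf boundary} for $A$ is an invertible net $D$ such that, for some $b$, the restriction of $D$ to $\{x_1<-b\}$ is $\C$, and its restriction to $\{x_1>b\}$ is that of $A$.
\end{definition}

By the remark after theorem \ref{main}, invertibility of $D$ is automatic if $D$ obeys the conditions we used in the bulk: additivity, the split property, completeness and lemma \ref{overpass}.

The \emph{mirror image} $\overline\cA$ of $\cA$ is obtained by reversing the orientation of all spacetimes. Its net on $\R^n$ is the reflection of $A$ in the hyperplane $x_1=0$.

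\begin{theorem}\label{boundary}
Let $A$ be split and complete. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ has a boundary.
\item[(b)] $A\cong L$ for a lattice net $L$.
\item[(c)] Theorem \ref{fqft} holds with $B=\C$, for every $\epsilon$.
\end{enumerate}
The theory $\cA\otimes\overline\cA$ is again split and complete, and always satisfies these conditions.
\end{theorem}

A \emph{family of sites} of radius $r$ in a net $N$ is a locally finite family of mutually commuting type I factors $F_y\subset N(\{y\}^r)$. It defines a lattice net $L_F$, and a \emph{commutant net} $N^c(U)=N(U)\cap\bigcap_yF_y'$. We call the family \emph{exhaustive} if $N^c=\C$.

\begin{lemma}\label{sites}
Let $F$ be a family of sites of radius $r$ in $N$.
\begin{enumerate}
\item Multiplication is an isomorphism $L_F\otimes N^c\to N$ of spread $2r$. In particular, $N$ is isomorphic to a lattice net if and only if it has an exhaustive family.
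\item Suppose that the $F_y$ are infinite, and that the sites of a lattice net $L$ lie within a bounded distance of those of $F$. Then $N\otimes L\cong N$.
\end{enumerate}
Both statements hold equivariantly for any group of translations which preserves the data.
\end{lemma}

\proof
An element $x\in N(U)$ commutes with $F_y$ unless $y\in U^r$. So its coefficients with respect to $\bigvee_{y\in U^r}F_y$ lie in $N^c(U^{2r})$. Together with (F2) this gives the first claim. For the second, merge each site of $L$ into a nearby $F_y$, to get $L_F\otimes L\cong L_F$. Translations act freely on sites, so the choices can be made equivariantly.
\endofproof

\noindent Proof of theorem \ref{boundary}.\hspace{4pt}
\emph{(a) implies (b).} We first show that if an invertible net $D$ is trivial on a half-space, say $\{x_1<0\}$, then $D\otimes L_1\cong L_1$ for some lattice net $L_1$.

Let $D\otimes D'\cong L$ with spread $r$. The sites of $L$ with $y_1<-2r$ pull back to a family of sites in $D'$. Let $D''$ be its commutant net. Then $D\otimes D''\cong L_+$, the lattice net of the remaining sites, and $D''$ is trivial on $\{x_1<-4r\}$. Denote translation by $me_1$ by a subscript $m$. Each bounded region sees only finitely many nontrivial factors in the following products, so they are nets:
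$$L_1:=\bigotimes_{m\geq0}(L_+)_m\ \cong\ \bigotimes_{m\geq0}(D_m\otimes D''_m)\ =\ D\otimes\bigotimes_{m\geq0}(D_{m+1}\otimes D''_m)\ \cong\ D\otimes L_1 .$$

Now let $D$ be a boundary for $A$, and take an exhaustive family, of radius $r'$, in $D\otimes L_1$. Its members with $y_1>b+r'$ form a family $F$ in $A\otimes L_1$. The commutant net $N$ of $F$ is trivial on $\{x_1>b+2r'\}$. It is invertible, because $L_F\otimes N\cong A\otimes L_1$ and $A$ is invertible. By the first step, $N\otimes L_2\cong L_2$ for some lattice net $L_2$. Hence $A\otimes L_1\otimes L_2\cong L_F\otimes L_2$. Since $A$ contains an infinite type I factor in every region, it absorbs $L_1\otimes L_2$ by lemma \ref{sites}. This proves (b).

\emph{(b) implies (a).} Given an exhaustive family, the commutant net of its members with $y_1\leq0$ is a boundary.

\emph{(b) implies (c).} We make an exhaustive family periodic, one direction at a time. Let $F$ be exhaustive, of radius $r$, and invariant under a group $\Gamma$ of integer translations in the directions $1,\dots,j-1$. Write $F_I$ for the members with $y_j\in I$. Put $h=3r$ and $v=Pe_j$, for an integer $P>10r$, and let $\tilde F_I=\sigma_v(F_I)$. Let $S$ be the commutant net of the family
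$$F_{\leq h}\cup\tilde F_{>-h}.$$
It contains $A(\{4r<x_j<6r\})$.

We claim that $S$ has a $\Gamma$-invariant exhaustive family. The appendix provides an automorphism $\eta$ of finite spread which commutes with $\Gamma$, is the identity on $A(\{x_j<4r\})$, and equals $\sigma_v$ on $A(\{x_j>h'-r\})$ for some $h'>h$. The exhaustive family $\eta(F)$ contains $F_{\leq h}\cup\tilde F_{>h'}$. So the commutant net $S_1$ of the latter family has the exhaustive family $\eta(F_{(h,h']})$. By the first part of lemma \ref{sites}, $S_1$ is the product of $S$ and the lattice net of $\tilde F_{(-h,h']}$. By the second part, $S$ absorbs this lattice net. Thus $S\cong S_1$ equivariantly. This gives the required family $G$, with sites at bounded values of $y_j$.

An element of $S$ commutes with $F_{\leq h}$. It is therefore generated by members of $F_{>h}$, and lies in $A(\{x_j>2r\})$. Likewise it lies in $A(\{x_j<P-2r\})$. It follows that
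$$\bigcup_{m\in\Z}\sigma_{mv}\big(F_{(-h,h]}\cup G\big)$$
is a family of sites. It is invariant under $\Gamma+\Z v$. To see that it is exhaustive, note that $F_{\leq h}\cup G\cup\tilde F_{>-h}$ is exhaustive, and that $A(\{-r<x_j<P+r\})$ commutes with $F_{\leq-h}$ and $\tilde F_{>h}$. Each element of the algebra of this slab is therefore generated by members of the new family. The translates of the slab cover $\R^n$. So the commutant of the new family is central, and hence trivial.

After $n$ steps we have an exhaustive family, of some radius $r$, which is invariant under $P\Z^n$ for some $P$. Given $\ell$, apply to it the dilation automorphism of the appendix with $\lambda=mP/\ell$, $m\in\mathbb{N}$. The result is exhaustive, $\ell\Z^n$-invariant, and of radius $r/\lambda+cT$. Taking $m$ large and then $T$ small, lemma \ref{sites} gives $\ell\Z^n$-equivariant isomorphisms from $A$ to a lattice net, of arbitrarily small spread. Use one of them as $\mu$ in the proof of theorem \ref{fqft}. This proves (c). That (c) implies (b) is clear.

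\emph{The mirror image.} The theory $\cA\otimes\overline\cA$ is locally covariant and satisfies theorem \ref{main}(c), so it is split and complete. Let $f(x)=(|x_1|,x_2,\dots,x_n)$, and consider the folded net $D(U)=A(f^{-1}U)$. Since $f$ is proper and does not increase distances, folding preserves lattice nets and spreads. So $D$ is invertible. It is trivial on $\{x_1<0\}$. For $U\subset\{x_1>1\}$, theorem \ref{main}(d) identifies $D(U)$ with the tensor product of the algebras of $U$ and of its reflection. Hence $D$ is a boundary for $\cA\otimes\overline\cA$.
\endofproof

\paragraph{Remark.}
By \cite[Theorem A]{JST}, stable classes of invertible algebras in $n$ spatial dimensions correspond to invertible phases of matter in $n+1$ spatial dimensions. Theorem \ref{main} therefore attaches such a phase to every split and complete theory, as anomaly inflow predicts. Theorem \ref{boundary} says that the mirror image gives the inverse phase, and that the phase is trivial exactly when there is a boundary.

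\section{Examples}

\subsection{The massive scalar field}

Take the Klein--Gordon field of mass $m>0$. Let $\cA_M(O)$ be generated by the Weyl operators in $O$, in the representation of a quasi-free Hadamard state. This is a locally covariant theory \cite{BFV}, because such states are locally quasi-equivalent \cite{Ver}.

The latter theorem is stated for $d=4$, but the reason for it is the same in all dimensions. On Cauchy data supported in a compact set, a Hadamard covariance is equivalent to the norm of $H^{1/2}\oplus H^{-1/2}$. The upper bound comes from its pseudodifferential form \cite{Ger}, and the lower bound then follows from positivity. Two such covariances differ by a smooth kernel, which is of trace class, so the criterion of \cite{AY} applies. The split property \cite{Buc,BW} holds in all dimensions for the same reason: between a box and the exterior of a larger box, the kernels of $(m^2-\Delta)^{\pm1/2}$ are smooth and rapidly decreasing.

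Duality holds for every compact $C$. By \cite{Ara}, the commutant of $A(\R^n\setminus C)$ in Fock space is generated by the Weyl operators of data in $H^{1/2}\oplus H^{-1/2}$ with support in $C$. Mollification approximates these by smooth data supported in any given $W\supset C$.

There is also a boundary. Decomposing Cauchy data into parts odd and even in $x_1$ writes the folded net as $D^{\mathrm{odd}}\otimes D^{\mathrm{even}}$. So the Dirichlet net $D^{\mathrm{odd}}$ is invertible. On $\{x_1>1\}$ the folded net is that of two independent fields $\phi_1,\phi_2$. There $D^{\mathrm{odd}}$ is generated by $(\phi_1-\phi_2)/\sqrt2$, and so is a copy of $A$.

By theorem \ref{boundary}, \emph{the massive scalar field in any dimension is, with arbitrarily small spread, the endomorphism net of a lattice FQFT generated by one unitary.}

\subsection{The $\phi^4_2$ model}

Let $A$ be the net of the previous example, for $n=1$. For a smooth, bounded coupling function $g\geq0$, the Trotter product argument of Glimm and Jaffe \cite{GJ} gives an interacting evolution $\alpha^g_t$ of the same net. It has spread $|t|$, it is covariant under translations of $g$, and on $A(U)$ it depends only on $g$ near $U^{|t|}$. The model with coupling constant $\lambda$ is $A$ with the evolution $\alpha^\lambda$.

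In the proof of theorem \ref{fqft}, replace $\beta_i$ by
$$\alpha^{g_i}_\tau\,\alpha_{-\tau}\,\beta_i,\qquad g_i=\lambda\sum_{j<i}\chi^{(j)} .$$
These automorphisms satisfy (\ref{betas}) with $\alpha^\lambda_\tau$ in place of $\alpha_\tau$, and nothing else about the dynamics was used. So $\phi^4_2$, at every coupling, is also given exactly by one gate, with $B=\C$.

\subsection{Chiral theories}

For $n=1$, completeness is duality for two intervals. So our propositions show that every additive, split net on the line with this duality is invertible, without any assumption of rationality or conformal symmetry. This includes the holomorphic conformal nets treated in \cite{JST}. The $(E_8)_1$ net is not isomorphic to a lattice net \cite[Theorem C]{JST}, so the factor $B$ cannot always be omitted.

\subsection{The Maxwell field}

The net generated by the free electromagnetic field strength in $d=4$ violates duality for solid tori \cite{CHMP}. The magnetic flux through a loop in the torus commutes with all observables outside it. But it fails to commute with the electric flux through a linked loop, and that flux commutes with all observables near the torus.

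Our proof that (c) implies duality in theorem \ref{main} applies to any net. Since this net is scale invariant, an isomorphism of finite spread would give isomorphisms of every spread. So it is not invertible. Some completeness condition is thus unavoidable in the conjecture of \cite{JST}.

\section{Further issues}

\subsection{Fermions and anomalies}
We have treated only ungraded nets. We expect a graded version for theories on spin manifolds, but do not prove it here. Nor have we compared the obstruction to a boundary with the anomaly as defined by index theory or bordism. That would require a computation of the group of invertible nets.

\subsection{Theories on Minkowski space only}
For $n\geq2$, we do not know whether lemma \ref{overpass} can fail for a split and complete Haag--Kastler net which is given on Minkowski space alone. It is the only further input that invertibility needs.

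\subsection{Sharp localization}
Each $\epsilon$ gives an exact functor, and the functors for different $\epsilon$ describe the same theory. We have not constructed a single functor on all regions of the continuum. Spread zero is impossible with Hilbert spaces as values, since the local algebras of a lattice FQFT are of type I. A sharp version would need a target in which gluing is Connes fusion.

\appendix
\section{Deformations of Minkowski space}

We recall the Cauchy evolution of \cite{BFV}. Deformations of this kind are applied to the split property in \cite{Few}.

Fix $T>0$. A \emph{deformation} consists of a metric $g=-\nu^2dt^2+h_t$ on $\R\times\R^n$ and an orientation preserving diffeomorphism $\varphi$ of $\R^n$. We require that $\nu$ and $h_t$ be bounded above and below by positive constants, that $g$ be the Minkowski metric for $t\leq T/3$, and that $g=-dt^2+\varphi^*(dx^2)$ for $t\geq2T/3$. This defines a spacetime $M_g$, whose slices of constant $t$ are Cauchy surfaces. Let $c$ exceed the supremum of its coordinate speeds of light.

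The Minkowski slab $\Omega=\{|t|<T/3\}$ embeds in $M_g$ by
$$\psi_0(t,x)=(t,x),\qquad\psi_1(t,x)=(t+T,\varphi^{-1}x).$$
By the time slice axiom, $\cA(\Omega)=A$ and both embeddings induce isomorphisms.

\begin{lemma}\label{deform}
The automorphism $\gamma=\psi_{0*}^{-1}\psi_{1*}$ of $A$ is locally normal and has the following properties.
\begin{enumerate}
\item $\gamma(A(\varphi U))\subset A(U^{cT})$ and $\gamma^{-1}(A(U))\subset A(\varphi(U^{cT}))$.
\item If two deformations with the same $T$ and $c$ agree over $U^{2cT}$, then their automorphisms agree on $A(\varphi U)$.
\item If $g$ is invariant under translation by $v$, and $\varphi(x+v)=\varphi(x)+v'$, then $\gamma\sigma_{v'}=\sigma_v\gamma$.
\item If $g=-\nu(t)^2dt^2+dx^2$ and $\varphi(x)=x-v$, then $\gamma=\alpha_{T'}\sigma_v$, where $T'=\int_0^T\nu\,dt$.
\end{enumerate}
\end{lemma}

\proof
By the time slice axiom, $\psi_{0*}A(U)$ and $\psi_{1*}A(\varphi U)$ are the algebras of the domains of dependence of $\{0\}\times U$ and $\{T\}\times U$. Each of these domains lies in the other once $U$ is enlarged to $U^{cT}$ in the latter. This gives normality and the first claim.

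For the second claim we may take $U$ connected, by additivity. The domain of dependence of $\{0\}\times U^{3cT/2}$ is the same spacetime for both metrics, and it contains $\{T\}\times\overline U$. By functoriality, both automorphisms can be computed on $A(\varphi U)$ inside this spacetime.

The last two claims are functoriality for the isometries $(t,x)\mapsto(t,x+v)$ and $(t,x)\mapsto(\int_0^t\nu,x)$.
\endofproof

If $\varphi$ and $\varphi^{-1}$ have bounded first derivatives, we can take $\nu=1$ and let $h_t$ be a convex combination of $dx^2$ and $\varphi^*(dx^2)$. Then $c$ does not depend on $T$. Section \ref{secbdy} uses two cases.
\begin{itemize}
\item \emph{Dilation.} For $\varphi(x)=\lambda x$, the automorphism $\gamma$ maps $A(\{y\}^r)$ into $A(\{y/\lambda\}^{r/\lambda+cT})$, and $\gamma\sigma_{\lambda v}=\sigma_v\gamma$.
\item \emph{Stretching.} Let $v$ be a positive multiple of $e_j$, and let $\varphi^{-1}(x)=x+s(x_j)v$, where $s$ rises smoothly and monotonically from $0$ to $1$ on a bounded interval. Then $\eta=\alpha_{-T}\gamma$ has finite spread, and commutes with the translations orthogonal to $e_j$. It is the identity on a left half-space, which can be prescribed, and it equals $\sigma_v$ on a right half-space.
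\end{itemize}

\end{document}
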